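\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\allowdisplaybreaks[4]

\begin{document}

\title{Completeness of the recipe for exactly solvable\\
`discrete' quantum mechanics of Askey-Wilson type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Hamiltonians of Askey-Wilson type with arbitrary rational potential
functions, and ask which of them have closed form eigenfunctions at infinitely
many energies. For transcendental $q$ they are precisely the finite Darboux
transforms of the exactly solvable Hamiltonians of Odake and Sasaki. Nothing is
assumed about which levels are solvable, and the sinusoidal coordinate is derived
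rather than postulated. For algebraic $q$, not a root of unity, the same
conclusion holds unless the degrees of the eigenfunctions grow like a tower of
exponentials. A Bochner theorem for the exceptional Askey-Wilson polynomials is a
special case. The main tool is a Hill determinant over a suitably chosen valued
field.
\end{abstract}

\section{Introduction}

In `discrete' quantum mechanics (QM) there are two well known sources of
exactly solvable Hamiltonians. The first is the recipe of Odake and Sasaki
\cite{os}, which builds the potential functions from a polynomial of degree $L$
in a {\em sinusoidal coordinate}. For $L=2$ it gives the Askey scheme, and for
$L=3,4$ it gives quasi-exactly solvable systems. The second is the {\em Darboux
transformation\/} \cite{sz}, which leads from the Askey scheme to the exceptional
polynomials \cite{osx1,osx2}. Both are constructions, and they leave open whether
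other solvable Hamiltonians exist.

The known converse statements need eigenpolynomials of all, or nearly all,
degrees. When every degree occurs, Bochner's theorem \cite{bochner} and its
difference versions \cite{gh,ismail,vz} allow only the Askey scheme. When
finitely many degrees are missing, Garc\'\i a-Ferrero, G\'omez-Ullate and Milson
\cite{ggm} proved for differential operators that only Darboux transforms occur.
The difference analogue was conjectured for the uniform lattice in \cite{duran},
and we know of no published proof for the Askey-Wilson lattice. A much weaker
notion of solvability is used in the Galois theory of ordinary QM \cite{amw},
where one asks only for infinitely many levels with closed form eigenfunctions.
The classification of rational potentials by Combot \cite{combot} rests instead
on a condition imposed at every energy.

In this paper we assume only that infinitely many levels have a closed form, and
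we treat the top of the Askey scheme. The potential functions are arbitrary
rational functions, and the solvable levels may be distributed in any way. We
show that for transcendental $q$ the two sources above account for everything.
Thus there is no intermediate case between finitely many solvable levels and the
Askey-Wilson spectrum. For algebraic $q$ we fall short of finiteness: we prove
that any other Hamiltonian has only $O(\log^*N)$ solvable degrees below $N$,
where $\log^*$ is the iterated logarithm.

Several ingredients are borrowed. Solving a Baxter equation by half-infinite
determinants, and imposing conditions at the zeros of the Hill determinant, is
the method of Gutzwiller and of Pasquier and Gaudin for the Toda chain
\cite{gutz,pg}; see \cite{sergeev} for a $q$-version. Passing from infinitely
many integers to an identity of analytic functions is Skolem's idea. Our
continued fraction argument is a form of Serret's theorem \cite{schmidt}.

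The plan is the following. Section two fixes the class of Hamiltonians and states
the theorem. In section three the problem is reduced to one Baxter equation with
a sequence of polynomial solutions. In section four we show that its Hill
determinant is constant. The remaining singularities, called folds, are analysed
in section five, where the sinusoidal coordinate appears. In section six an
operator intertwining the Hamiltonian with an $L=2$ Hamiltonian is constructed.
Section seven contains a summary and comments. Appendix \ref{app:field} describes
the valued field and two Diophantine facts, Appendix \ref{app:cf} treats the
continued fractions, and Appendix \ref{app:darboux} factorises an intertwiner
into Darboux transformations.

\section{`Discrete' Quantum Mechanics with Rational Potentials}

\subsection{Hamiltonians}

Let $q\in\mathbb{C}^*$ not be a root of unity. We write $\sigma f(z)=f(qz)$ and
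$\cD=\mathbb{C}(z)[\sigma,\sigma^{-1}]$, and consider
\begin{equation}
  \cH=B(z)\sigma+U(z)+D(z)\sigma^{-1}\in\cD,\qquad
  W(z)\eqdef B(z)D(qz)\neq0 .
  \label{H}
\end{equation}
A similarity transformation by a function $\phi$ with $\sigma\phi/\phi$ rational
multiplies $B$ by this rational function, and leaves $U$ and $W$ unchanged. We
identify operators with the same $U$ and $W$, and call the choice of $B$ a
{\em gauge}. We say that $\cH$ is {\em balanced\/} if
\begin{equation}
  U(0)=U(\infty),\qquad W(0)=W(\infty)\qquad
  \text{in }\mathbb{C}\cup\{\infty\}.
  \label{bal}
\end{equation}
An operator is {\em of Askey-Wilson type\/} if it is invariant under $z\to1/z$.
Then $U(1/z)=U(z)$ and $W(1/qz)=W(z)$, so it is balanced. The sinusoidal
coordinates $1-\cos x$, $\sin x$, $\cosh x-1$, $\sinh x$ and
$(q^{-x}-1)(1-dq^x)$, $d\neq0$, of \cite{os} are affine functions of $z+z^{-1}$
for a suitable exponential variable $z$. Hence all the Hamiltonians built on them
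are of this type, for every $L$. They remain so if the polynomials in the recipe
and the compensation terms are replaced by arbitrary rational functions.

The $L=2$ Hamiltonians with the sinusoidal coordinate $w+w^{-1}$, where $w=cz^k$,
$c\neq0$, $k\geq1$, are
\begin{equation}
  \cH_0=V(w)(\sigma-1)+V(w^{-1})(\sigma^{-1}-1)+\beta,\qquad
  V(w)=\frac{p(w)}{(1-w^2)(1-q^kw^2)} .
  \label{H0}
\end{equation}
Here $\beta$ is a constant and $p$ is a polynomial of degree at most four. Its
five coefficients correspond to the five parameters of \cite{os}, which we allow
to be complex. We require $p(0)\neq0$ or $\deg p=4$. The operator $\cH_0$ is
triangular on polynomials in $w+w^{-1}$. So it has an eigenpolynomial of each
large degree $n$, with the eigenvalue
$V(0)(q^{-kn}-1)+V(\infty)(q^{kn}-1)+\beta$. The family \eqref{H0} is unchanged
if $(q,\sigma)$ is replaced by $(q^{-1},\sigma^{-1})$, and it is closed under
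multiplication by nonzero constants.

\subsection{solvable levels}

We call $E$ a {\em solvable level\/} if $\cH\psi=E\psi$ has a solution in closed
form, meaning that $r=\sigma\psi/\psi$ is rational. This includes every product
of a power of $z$, a rational function, and $q$-gamma, theta or double gamma
functions with rational shift ratios. Equivalently, $s=Br$ is a rational solution
of the gauge independent Riccati equation
\begin{equation}
  s(z)+U(z)+\frac{W(z/q)}{s(z/q)}=E .
  \label{ric}
\end{equation}
In that case $\cH-E=\cA'\cA$ with $\cA=\sigma-r$ and $\cA'\in\cD$ of first order,
and $\cA\cA'+E$ is a {\em Darboux transform\/} of $\cH$. The operator $\cA$ sends
closed form eigenfunctions of other energies to nonzero closed form
eigenfunctions.

We say that $\cH$ is {\em of Darboux type\/} if it is obtained from some $\cH_0$
by finitely many Darboux transformations. It then has infinitely many solvable
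levels. By Appendix \ref{app:darboux}, $\cH$ is of Darboux type as soon as, in
some gauges,
\begin{equation}
  \cH\cL=\cL\cH_0\quad\text{for some }\cL\in\cD,\ \cL\neq0 .
  \label{inter}
\end{equation}

In a fixed gauge, an eigenfunction $z^\nu Q(z)$ with a polynomial $Q$ and
$\kappa=q^\nu$ is a solution of
\begin{equation}
  \kappa B(z)Q(qz)+U(z)Q(z)+\kappa^{-1}D(z)Q(z/q)=EQ(z),\qquad
  Q(0)=1,\quad\deg Q=n .
  \label{bax}
\end{equation}
Let $S$ be the set of degrees $n$ for which \eqref{bax} has a solution
$(\kappa,E,Q)$. An eigenpolynomial of degree $m$ in $z+z^{-1}$ contributes
$n=2m$.

For transcendental $q$, we call a set of integers {\em sparse\/} if it is finite.
For algebraic $q$, we call it sparse if it has $O(\log^*N)$ elements in $[0,N]$.
Here $\log^*N$ is the number of times the logarithm must be applied to bring $N$
below $1$. A finite union of sparse sets is sparse.

\subsection{main result}

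\paragraph{Theorem}
{\em Let $\cH$ be balanced and not of Darboux type.
\begin{enumerate}
\item[(a)] There are finitely many gauges such that every solvable level comes
from \eqref{bax} in one of them.
\item[(b)] In any gauge and for any $n$, only finitely many $E$ occur in
\eqref{bax}.
\item[(c)] In any gauge, the set $S$ is sparse.
\end{enumerate}}

\noindent
Two consequences are immediate.

\paragraph{Corollary 1}
{\em For transcendental $q$, a balanced Hamiltonian has infinitely many solvable
levels if and only if it is of Darboux type.}

\paragraph{Corollary 2}
{\em Let $q$ be any nonzero number which is not a root of unity. If an operator
of Askey-Wilson type has eigenpolynomials in $z+z^{-1}$ whose degrees form a set
which is not sparse, then it is of Darboux type.}

\medskip
The exceptional polynomials, for which finitely many degrees are missing, are
covered by Corollary 2. So are much thinner sets of degrees, such as the powers
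of two.

\section{Reduction to a Baxter Equation}

\subsection{finitely many gauges}

Part (a) is the standard first step in the search for $q$-hypergeometric
solutions. By \cite{app}, any nonzero rational function can be written as
\[
  s=\kappa\,\frac{a_1(z)}{a_2(z)}\,\frac{Q(qz)}{Q(z)},
\]
with monic polynomials $a_1,a_2$ and a polynomial $Q$, $Q(0)=1$, such that
\[
  \gcd\bigl(a_1(z),a_2(q^jz)\bigr)=1\ \ (j\geq0),\qquad
  \gcd(a_1,Q)=\gcd(a_2,\sigma Q)=1 .
\]
Let $R$ be a common denominator of $U(z)$ and $W(z/q)$. Then \eqref{ric} reads
\begin{multline*}
  \kappa^2R\,a_1(z)a_1(z/q)Q(qz)+\kappa R\,(U-E)a_1(z/q)a_2(z)Q(z)\\
  +R\,W(z/q)a_2(z)a_2(z/q)Q(z/q)=0 .
\end{multline*}
Hence $a_1(z/q)$ divides $R(z)W(z/q)$, and $a_2$ divides $R$. This leaves
finitely many gauges $B=a_1/a_2$, and (a) is proved.

\subsection{bounded degree}
\label{sec:bounded}

Suppose that infinitely many $E$ occur for one $n$. Each $\kappa$ allows at most
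$n+1$ eigenvalues, so infinitely many $\kappa$ occur. If $B$, $U$ or $D$ had a
pole at $\infty$, the most singular terms of \eqref{bax} would confine $\kappa$
to a finite set. So they are finite there, and
\[
  E=E(\kappa)\eqdef B(\infty)q^n\kappa+U(\infty)+D(\infty)q^{-n}\kappa^{-1}.
\]
With $E=E(\kappa)$, the difference equation in \eqref{bax} is a finite
homogeneous linear system for the coefficients of $Q$, with entries in
$\mathbb{C}[\kappa^{\pm1}]$. It has nonzero solutions for infinitely many
$\kappa$. Therefore it has a nonzero solution $\sum_if_i(z)\kappa^i$ which is
polynomial in $\kappa$. This says that
\begin{equation}
  \cH\cL=\cL\,E(\sigma),\qquad \cL=\sum_if_i(z)\sigma^i .
  \label{free}
\end{equation}
Comparing the highest and the lowest powers of $\sigma$, we see that both
$\sigma$ and $\sigma^{-1}$ occur in $E(\sigma)$. So $E(\sigma)$ is, up to gauge,
an operator \eqref{H0} with constant $V$, and $\cH$ is of Darboux type. This
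proves (b).

\subsection{unbounded degree}

The rest of the proof is devoted to (c). We fix a gauge, assume that $S$ is not
sparse, and aim at \eqref{inter}.

If $U$ or $W$ has a pole at $0$, it has one at $\infty$ by \eqref{bal}. The most
singular terms of \eqref{bax} at the two ends then confine $\kappa$ and
$\kappa q^n$ to finite sets, so $S$ is finite. Thus $U$ and $W$ are finite at $0$
and $\infty$. So are $B$ and $D$, because a pole of either would produce a single
most singular term. Evaluating \eqref{bax} at the two ends gives
\[
  E-U(0)=B(0)\kappa+D(0)\kappa^{-1}
  =B(\infty)\kappa q^n+D(\infty)\kappa^{-1}q^{-n}.
\]
If both terms of one of these pairs vanish, then $E=U(0)$ for all $n$, and the
leading terms of \eqref{bax} again confine $\kappa$ and $\kappa q^n$ to finite
sets. So neither pair vanishes.

The two pairs have the same sum and, by \eqref{bal}, the same product. Hence they
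agree in some order. They agree in the order written for at most one $n$. For all
the other $n\in S$,
\[
  B(0)\kappa=D(\infty)\kappa^{-1}q^{-n},\qquad
  D(0)\kappa^{-1}=B(\infty)\kappa q^n .
\]
Replacing $(q,B,D)$ by $(q^{-1},D,B)$ if necessary, we may assume $B(0)\neq0$.
Then $\kappa^2q^n$ is constant. Fix $q^{1/2}$. After shrinking $S$ to a subset
which is still not sparse, $\kappa=\kappa_0q^{-n/2}$ with a fixed $\kappa_0$. We
absorb $\kappa_0$ into the gauge and apply an affine change of the energy. This
gives
\begin{equation}
  B(0)=D(\infty)=1,\qquad B(\infty)=D(0)=b,\qquad U(0)=U(\infty)=0 .
  \label{norm}
\end{equation}
For each $n\in S$ we now have a polynomial $Q_n=1+\cdots+c_nz^n$, $c_n\neq0$,
satisfying
\begin{equation}
  B(z)Q_n(qz)+\lambda^2D(z)Q_n(z/q)=\lambda\bigl(E-U(z)\bigr)Q_n(z),
  \qquad E=\lambda^{-1}+b\lambda,
  \label{bax2}
\end{equation}
at $\lambda=\lambda_n\eqdef q^{n/2}$.

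All these data lie in a countable algebraically closed field
$\mathbb{K}\subset\mathbb{C}$, and the problem is algebraic over $\mathbb{K}$. We
embed $\mathbb{K}$ in the complete algebraically closed field $F$ of Appendix
\ref{app:field}, taking for $\Xi$ the set consisting of $1$ and the ratios of
poles of $U$ and $W$. From now on $|q|<1$, and `holomorphic' refers to convergent
power series over $F$.

Whether or not $F$ is archimedean, we may use the Weierstrass preparation theorem
and convergent Puiseux series. We may also use Abel's theorem: a nonzero
meromorphic function on $F^*$ with $f(qz)=f(z)$ has equally many zeros and poles
modulo $q^{\mathbb{Z}}$, and their products agree modulo $q^{\mathbb{Z}}$
\cite[\S5.1]{fvdp}.

\section{Hill Determinant}
\label{sec:hill}

\subsection{half-infinite determinants}

Let $\lambda$ be a small variable and $E=\lambda^{-1}+b\lambda$. We define $K$
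and $\bar K$ by
\begin{alignat}{2}
  K(z)&=\lambda\bigl(E-U(z)\bigr)K(qz)-\lambda^2W(z)K(q^2z),&\qquad K(0)&=1,
  \label{K}\\
  \bar K(z)&=\lambda\bigl(E-U(z)\bigr)\bar K(z/q)-\lambda^2W(z/q)\bar K(z/q^2),
  &\bar K(\infty)&=1 .
  \label{Kbar}
\end{alignat}
They depend only on $U$ and $W$. To construct $K$, let $\pi(z)$ be the least
common denominator of $U$ and $W$, with $\pi(0)=1$, and put
\[
  K(z)=\frac{\sum_{l\geq0}A_l(\lambda)z^l}{\prod_{i\geq0}\pi(q^iz)},\qquad A_0=1 .
\]
Then \eqref{K} expresses $(1-q^l)(1-b\lambda^2q^l)A_l$ through a bounded number
of the preceding coefficients, with factors $O(|q|^l)$ uniformly for small
$\lambda$. So the numerator is holomorphic for all $z\in F$ and all small
$\lambda$.

Thus $K$ is holomorphic at $z=0$. Its poles have bounded order and lie at fixed
points of the {\em orbits\/} $z_0q^{\mathbb{Z}}$ of the poles of $U$ and $W$. The
same holds for $\bar K$, with $0$ and $\infty$ exchanged. At $\lambda=0$ we have
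$K=\bar K=1$.

The {\em Hill determinant\/} $t(z,\lambda)$ is defined by
\begin{equation}
  (1-b\lambda^2)\,t=K(qz)\bar K(z)-\lambda^2W(z)K(q^2z)\bar K(z/q).
  \label{t}
\end{equation}
By \eqref{K} and \eqref{Kbar} it satisfies $t(qz,\lambda)=t(z,\lambda)$. Also
$t(z,0)=1$.

The polynomials $Q_n$ can be written in terms of these functions. At
$\lambda=\lambda_n$ put
\begin{align*}
  X(z)&=Q_n(z)K(z)-\lambda^2D(z)Q_n(z/q)K(qz),\\
  Y(z)&=Q_n(z)\bar K(z)-B(z)Q_n(qz)\bar K(z/q).
\end{align*}
Equations \eqref{bax2}, \eqref{K} and \eqref{Kbar} give $X(z)=B(z)X(qz)$ and
$Y(z)=q^nD(z)Y(z/q)$. From the behaviour at $0$ and $\infty$ we obtain
$X=(1-b\lambda^2)G$ and $Y=(1-b\lambda^2)c_nz^n\bar G$, where
\[
  G(z)\eqdef\prod_{i\geq0}B(q^iz),\qquad
  \bar G(z)\eqdef\prod_{i\geq0}D(q^{-i}z).
\]
In the combination $K(qz)Y(z)+\bar K(z/q)B(z)X(qz)$ the terms with $Q_n(qz)$
cancel. The result, for large $n\in S$, is
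\begin{gather}
  t(z,\lambda_n)Q_n(z)=\bar\Phi(z,\lambda_n)+c_nz^n\Phi(z,\lambda_n),
  \label{master}\\
  \Phi\eqdef\bar G(z)K(qz),\qquad \bar\Phi\eqdef G(z)\bar K(z/q).\nonumber
\end{gather}

\subsection{constancy}
\label{sec:const}

We will show that {\em $t$ does not depend on $z$.}

Suppose it does. Being $q$-periodic, it has poles, say of exact orders $\ell_a$
along the orbits of points $\zeta_a$. We choose the $\zeta_a$ so near to $0$ that
$K$ is holomorphic at $q\zeta_a$. The function $(z-\zeta_a)^{\ell_a}t$ is
holomorphic at $(\zeta_a,0)$. It equals $(z-\zeta_a)^{\ell_a}$ at $\lambda=0$,
and it is not divisible by $z-\zeta_a$. So $t$ has $\ell_a$ zeros $x(u)$, counted
with multiplicity, with $x(0)=\zeta_a$. They are non-constant convergent series
in $u=\lambda^{1/e}$, for some integer $e$.

By Abel's theorem these are all the zeros modulo $q^{\mathbb{Z}}$, and their
product is constant. If all their ratios were constant, each zero would be
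constant. Hence there are two of them, $x$ and $x'$, such that $x/x'$ is not
constant.

Choose $q_*$ with $q_*^e=q^{1/2}$ and put $u_n=q_*^n$. The germs
$\Phi(x(u),u^e)$ and $\bar\Phi(x(u),u^e)$ are meromorphic at $u=0$, because $x$
is not constant. The first is not zero, because $K(qx(u))$ tends to $1$.
Substituting $z=x(u_n)$ in \eqref{master}, we obtain
\[
  c_n\,x(u_n)^n=h(u_n),\qquad
  h(u)\eqdef-\frac{\bar\Phi(x(u),u^e)}{\Phi(x(u),u^e)},
\]
for all large $n\in S$. The same holds for $x'$ with a germ $h'$, which is
nonzero as $c_n\neq0$. Therefore
\[
  \bigl((x/x')(u_n)\bigr)^n=(h/h')(u_n).
\]
By (A2) of Appendix \ref{app:field}, $x/x'$ is constant. This contradiction
proves the claim.

As a consequence, {\em the Taylor coefficients $K_l$ and $\bar K_l$ of $K$ and
$\bar K$ in $\lambda$ are rational functions, finite at $0$ and $\infty$.}
Indeed, the coefficient of $\lambda^l$ in \eqref{t} expresses
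$K_l(qz)+\bar K_l(z)$ through $W$ and the lower coefficients. By induction this
sum is rational and finite at $0$ and $\infty$. Since $K_l$ is holomorphic at $0$
and $\bar K_l$ at $\infty$, each is holomorphic at both points and meromorphic in
between. So both are rational.

\section{Folds and the Sinusoidal Coordinate}
\label{sec:fold}

\subsection{transfer along an orbit}
\label{sec:transfer}

This subsection uses only the constancy of $t$. Let $O=\{z_l=z_0q^l\}$ be an
orbit. For a rational function $f$, let $v_O(f)$ be the sum of its orders at the
points of $O$, and write $f_l=f(z_l(1+\ep))$. A point is {\em far\/} if it lies
outside a fixed large annulus containing the zeros and poles in $F^*$ of the
rational functions concerned. Below, $j\ll0\ll i$, so that $z_j$ and $z_i$ are
far.

By \eqref{K}, the sequence $g_l=\lambda^lK(z_l(1+\ep))$ solves
\begin{equation}
  g_l=(E-U_l)g_{l+1}-W_lg_{l+2}.
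  \label{rec}
\end{equation}
For any solution of \eqref{rec} we have
\begin{gather}
  \begin{pmatrix}W_jg_{j+2}\\ g_{j+1}\end{pmatrix}
  =T_{j,i}\begin{pmatrix}g_i\\ g_{i+1}\end{pmatrix},\label{T}\\
  T_{j,i}\eqdef\begin{pmatrix}0&W_j\\1&0\end{pmatrix}M_{j+1}\cdots M_{i-1},
  \qquad M_l\eqdef\begin{pmatrix}E-U_l&-W_l\\1&0\end{pmatrix}.\nonumber
\end{gather}
Write $T_{j,i}=\ep^{-\mu}\bigl(T^0_{j,i}+O(\ep)\bigr)$, where $T^0_{j,i}\neq0$
has entries in $F[E]$. At far points $M_l$ is invertible at $\ep=0$, so
$\mu=\mu(O)$ does not depend on $i$ and $j$.

In $F((\lambda))=F((E^{-1}))$ consider
\[
  \hat m_i\eqdef\frac{K(z_i)}{\lambda K(qz_i)},\qquad
  \hat s_j\eqdef\frac{\bar K(z_j)}{\lambda\bar K(z_j/q)} .
\]
Both are of the form $E+O(1)$. With the coefficients taken at $\ep=0$, they
satisfy
\begin{equation}
  \hat m_i=E-U_i-\frac{W_i}{\hat m_{i+1}},\qquad
  \hat s_j=E-U_j-\frac{W_{j-1}}{\hat s_{j-1}} .
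  \label{cf}
\end{equation}
These continued fractions do not terminate, so neither $\hat m_i$ nor $\hat s_j$
belongs to $F(E)$. In particular $T^0_{j,i}$ does not annihilate the vector
$(\hat m_i,1)$. Hence $\mu$ is the larger of the pole orders of $K$ at $z_{j+1}$
and $z_{j+2}$. As $K=1$ at $\lambda=0$, we have $\mu\geq0$. We call $O$ a
{\em fold\/} if $\mu>0$. On the other orbits, $K$ has no poles at far points.

Let $O$ be a fold. At $z=z_j(1+\ep)$, equation \eqref{t} reads
\[
  \frac{\bar K(z)}{\lambda\bar K(z/q)}\,g_{j+1}-W_jg_{j+2}
  =\frac{\lambda^j(1-b\lambda^2)\,t}{\bar K(z/q)} ,
\]
and the right hand side has no pole at $\ep=0$. The coefficient of $\ep^{-\mu}$
shows that $T^0_{j,i}$ sends $\hat m_i$ to $\hat s_j$ as a M\"obius
transformation. Since $\hat s_j\notin F(E)$, the matrix $T^0_{j,i}$ is not
singular. Since $\det T_{j,i}$ does not involve $E$, we have
$\det T^0_{j,i}\in F^*$. Thus the two continued fractions \eqref{cf} are
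equivalent under $GL_2(F[E])$. Appendix \ref{app:cf} deduces from this that there
is an integer $J$ such that, for all large $i$,
\begin{equation}
  T_{J-i,i}=\gamma_i\,\ep^{-\mu}\bigl(\mathbf{1}+O(\ep)\bigr),\qquad
  \gamma_i\in F^* .
  \label{mirror}
\end{equation}
We put $c_O=z_0^2q^J$, so that $z_{J-i}=c_O/z_i$.

Now let $s$ be a rational solution of \eqref{ric} for some $E\in F$, and put
$m(z)=W(z/q)/s(z/q)$. Then $g_l=m_lg_{l+1}$, $g_{i+1}=1$, defines a solution of
\eqref{rec}, and \eqref{T} becomes
\[
  \Bigl(\prod_{l=j+1}^im_l\Bigr)\begin{pmatrix}s_j\\1\end{pmatrix}
  =T_{j,i}\begin{pmatrix}m_i\\1\end{pmatrix}.
\]
Comparing orders in $\ep$, we find
\begin{equation}
  v_O(m)\geq0\ \text{ if $O$ is not a fold},\qquad
  v_O(m)=-\mu(O)\ \text{ if $O$ is a fold}.
  \label{orders}
\end{equation}
For a fold, \eqref{mirror} also gives $s(c_O/z_i)=m(z_i)$ for all large $i$.
Rational functions which agree at infinitely many points are equal. So
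\begin{equation}
  s(z)\,s(c_O/qz)=W(z),\qquad s(z)+s(c_O/z)=E-U(z).
  \label{refl}
\end{equation}

\subsection{folds are simple}

We claim that {\em $\mu=1$ for every fold.} Choose a point $\zeta\in O$ near
$\infty$ at which $K(qz)$ has a pole of order exactly $\mu$. There $\bar G$ and
$\bar K(z/q)$ are holomorphic and nonzero. With $z=\zeta(1+\ep)$, write
\[
  \Phi=\ep^{-\mu}\bigl(\varphi_0(\lambda)+\varphi_1(\lambda)\ep+\cdots\bigr),
  \qquad
  \bar\Phi=\ep^{-\bar\mu}\bigl(\bar\varphi_0(\lambda)
  +\bar\varphi_1(\lambda)\ep+\cdots\bigr),
\]
with $\varphi_0,\bar\varphi_0\not\equiv0$. The left hand side of \eqref{master}
has no pole, so $\bar\mu=\mu$. If $\mu\geq2$, then at $\lambda=\lambda_n$
\[
  \bar\varphi_0+c_n\zeta^n\varphi_0=0,\qquad
  \bar\varphi_1+c_n\zeta^n(\varphi_1+n\varphi_0)=0 .
\]
This gives $n=(\bar\varphi_1/\bar\varphi_0-\varphi_1/\varphi_0)(\lambda_n)$ for
all large $n\in S$, which contradicts (A1) of Appendix \ref{app:field}.

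\subsection{the case without folds}

If there is no fold, $K$ has finitely many poles, of bounded order. By
\S\ref{sec:const}, all the $K_l$ then lie in one finite dimensional space of
rational functions defined over $\mathbb{K}$. Equation \eqref{K} says that
$K(qz)$ solves the difference equation in \eqref{bax}, in the gauge
$(B,D)=(W,1)$, with $\kappa=\lambda$ and $E=\kappa^{-1}+b\kappa$. This is a
finite linear system over $\mathbb{K}[\kappa^{\pm1}]$ with a nonzero power series
solution. So it has a nonzero polynomial solution. We arrive at \eqref{free}
again, and $\cH$ is of Darboux type.

From now on we assume that there is a fold.

\subsection{sinusoidal coordinate}
\label{sec:eta}

Take one $n\in S$ and let $V=\lambda_n^{-1}B\,\sigma Q_n/Q_n$ be the
corresponding solution of \eqref{ric}. It is finite at $0$ and $\infty$, and
$V(0)\neq0$. It is not constant, since otherwise $U$ and $W$ would be constant
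and $K=1$. Let $k$ be the largest integer such that $V$ is a rational function of
$z^k$. Fix a fold $O$ and put $w=z^k/c_O^{k/2}$.

By \eqref{refl}, $U$ and $W$ are rational functions of $w$, and so $K$ and
$\bar K$ are functions of $w$ too. The map $z\mapsto w$ is locally invertible and
sends each $q$-orbit bijectively onto a $q^k$-orbit. Hence in the variable $w$
the Hill determinant is still constant and the folds are still simple. We rename
$(w,q^k)$ as $(z,q)$. Then $V(z)V(1/qz)=W(z)$.

For any fold $O$, equation \eqref{refl} now gives $V(c_Oz)=V(z)$. By the
maximality of $k$, we get $c_O=1$. So every fold is invariant under $z\to1/z$,
that is, it is one of the four orbits of
\begin{equation}
  1,\quad -1,\quad q^{-1/2},\quad -q^{-1/2}.
  \label{four}
\end{equation}

Multiplying $\cH$ by a constant only rescales $\lambda$ in $K$ and $\bar K$. So
we may assume $V(0)=1$, and we redefine $b=W(0)=V(\infty)$. In the gauge $B=V$
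the Hamiltonian has the familiar form
\begin{equation}
  \cH=V(z)(\sigma-1)+V(1/z)(\sigma^{-1}-1)+1+b ,
  \label{gs}
\end{equation}
and \eqref{norm} holds. For $s=V$ we have $m(z)=V(1/z)$. Since the folds are
invariant under $z\to1/z$, equation \eqref{orders} gives
\begin{equation}
  v_O(V)=-1\ \text{ on the folds},\qquad
  v_O(V)\geq0\ \text{ on all other orbits}.
  \label{div}
\end{equation}
In this gauge $\bar K(z)=K(1/z)$, and we form $G$ and $\Phi$ with $B=V$:
\[
  G(z)=\prod_{i\geq0}V(q^iz),\qquad \Phi(z)=G(1/z)K(qz).
\]
Equation \eqref{K} is equivalent to
\begin{equation}
  \lambda V(z)\Phi(qz)+U(z)\Phi(z)+\lambda^{-1}V(1/z)\Phi(z/q)=E\,\Phi(z).
  \label{Phieq}
\end{equation}

At the far points of a fold, $\Phi$ has at most simple poles. They come from
$G(1/z)$ near $0$ and from $K(qz)$ near $\infty$. Put
$\rho(z)=\lim_{\ep\to0}\ep\,\Phi(z(1+\ep))$. We claim that
\begin{equation}
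  \rho(1/z)=\lambda^{\ell}\rho(z)\qquad
  \text{if $z$ is a far point of a fold and $z^2=q^\ell$.}
  \label{res}
\end{equation}

To see this, consider the equation $\cH y=Ey$ along the points $z_l(1+\ep)$. It
is converted into \eqref{rec} by $y_l=d_lg_{l+1}$, where $d_l=D_ld_{l-1}$ and
$D(z)=V(1/z)$. Under this substitution
\[
  (g_i,g_{i+1})=d_i^{-1}(D_iy_{i-1},y_i),\qquad
  (W_jg_{j+2},g_{j+1})=d_j^{-1}(V_jy_{j+1},y_j).
\]
Take $j=J-i$, so that $z_j=1/z_i$ and $V_j=D_i$ at $\ep=0$. By \eqref{mirror},
the map $(y_{i-1},y_i)\mapsto(y_{j+1},y_j)$ is $\mathbf{1}+O(\ep)$ times a scalar
which does not depend on $E$. At $E=1+b$ this map fixes $(1,1)$, because $y=1$ is
a solution. So the map is itself $\mathbf{1}+O(\ep)$.

By \eqref{Phieq} we may apply it to $y_l=\lambda^l\Phi(z_l(1+\ep))$. This gives
$\lambda^j\rho(z_j)=\lambda^i\rho(z_i)$. Since $z_i^2=q^{i-j}$, this is
\eqref{res}, both for $z=z_i$ and for $z=z_j$.

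\section{Intertwining Operator}

\subsection{the $L=2$ Hamiltonian}

The polynomial $(1-z^2)(1-qz^2)$ has one zero in each of the orbits \eqref{four}.
By \eqref{div}, the function $(1-z^2)(1-qz^2)V(z)$ therefore has $v_O\geq0$ for
every orbit. It equals $1$ at $z=0$ and has a pole of order at most four at
$\infty$. So there is a polynomial $p$ with the same $v_O$ for all $O$, with
$p(0)=1$ and $\deg p\leq4$.

A rational function which equals $1$ at $0$ and has $v_O=0$ for all $O$ is a
product of factors $\bigl((1-az)/(1-aqz)\bigr)^{\pm1}$. Hence
\begin{equation}
  V(z)=V^0(z)\frac{f(z)}{f(qz)},\qquad
  V^0(z)\eqdef\frac{p(z)}{(1-z^2)(1-qz^2)},
  \label{V0}
\end{equation}
with $f$ rational and $f(0)=1$. If $b=0$, then $V^0(\infty)=0$. If $b\neq0$, then
$\deg p=4$ and $V^0(\infty)\in bq^{\mathbb{Z}}$; multiplying one zero of $p$ by a
power of $q$, we arrange $V^0(\infty)=b$.

Let $\cH_0$ be the operator \eqref{gs} with $V^0$ in place of $V$. It has the
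form \eqref{H0} and satisfies \eqref{norm} with the same $b$. We mark its
associated functions with a superscript $0$. By \eqref{V0}, $G=fG^0$.

The eigenpolynomials of $\cH_0$ solve \eqref{bax2} for all large even $n$. So
section \ref{sec:hill} and the first two subsections of section \ref{sec:fold}
apply to $\cH_0$. In particular $t^0$ is independent of $z$. Since
$v_O(V^0)=v_O(V)$, equation \eqref{orders} with $s=V^0$ shows that $\cH_0$ has
the same folds as $\cH$.

For these folds $c_O\in q^{\mathbb{Z}}$, and \eqref{refl} gives
$V^0(c_Oz)=V^0(z)$. As $V^0$ is not constant, $c_O=1$. Therefore \eqref{res}
holds for $\rho^0$ as well.

\subsection{construction}

Put $\Delta=\lambda^{-1}G^0(1/z)G^0(qz)$. By \eqref{t}, the Casoratian of
$\Phi^0(z)$ and $\Phi^0(1/z)$ is
\begin{equation}
  \lambda^{-1}\Phi^0(z)\Phi^0(1/qz)-\lambda\Phi^0(qz)\Phi^0(1/z)=\gamma\Delta,
  \qquad \gamma\eqdef(1-b\lambda^2)t^0(\lambda).
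  \label{cas}
\end{equation}
We define
\begin{equation}
\begin{split}
  \alpha_0&=\bigl(\lambda^{-1}\Phi(z)\Phi^0(1/qz)
  -\lambda\Phi(1/z)\Phi^0(qz)\bigr)/\Delta,\\
  \alpha_1&=\bigl(\Phi^0(z)\Phi(1/z)-\Phi^0(1/z)\Phi(z)\bigr)/\Delta .
\end{split}
\label{al}
\end{equation}
By Cramer's rule,
\begin{equation}
\begin{split}
  \alpha_0\Phi^0(z)+\lambda\alpha_1\Phi^0(qz)&=\gamma\Phi(z),\\
  \alpha_0\Phi^0(1/z)+\lambda^{-1}\alpha_1\Phi^0(1/qz)&=\gamma\Phi(1/z).
\end{split}
\label{cramer}
\end{equation}
The infinite products cancel from \eqref{al}, leaving
\begin{equation}
\begin{split}
  \alpha_0&=f(1/z)K(qz)K^0(1/z)-\lambda^2W^0(z)f(z)K(q/z)K^0(q^2z),\\
  \alpha_1&=\lambda V^0(z)\bigl(f(z)K(q/z)K^0(qz)-f(1/z)K(qz)K^0(q/z)\bigr).
\end{split}
\label{al2}
\end{equation}
So the Taylor coefficients of $\alpha_0$ and $\alpha_1$ in $\lambda$ are
rational. Their poles have bounded order, also at $0$ and $\infty$, and those in
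$F^*$ lie in finitely many orbits.

There are no poles at far points. Off the folds this is clear from \eqref{al2}.
At a far point $z$ of a fold, with $z^2=q^\ell$, the function $\Delta$ has a
simple pole, and the numerators in \eqref{al} have at most double poles. By
\eqref{res} for $\rho$ and $\rho^0$, the coefficients of $\ep^{-2}$ in these
numerators are
\[
  -\lambda^{-1}\rho(z)\,\lambda^{\ell+2}\rho^0(qz)
  +\lambda\,\lambda^{\ell}\rho(z)\rho^0(qz)=0,\qquad
  -\rho^0(z)\lambda^\ell\rho(z)+\lambda^\ell\rho^0(z)\rho(z)=0 .
\]
Hence {\em all the Taylor coefficients of $\alpha_0$ and $\alpha_1$ lie in one
finite dimensional space $\mathcal{V}$ of rational functions}, which we may take
to be defined over $\mathbb{K}$.

Fix a small $\lambda\neq0$. The function $\theta_\lambda=\theta(z)/\theta(\lambda
z)$, where $\theta(z)=(z;q)_\infty(q/z;q)_\infty$, satisfies
$\sigma\theta_\lambda=\lambda\theta_\lambda$. By \eqref{Phieq} and the symmetry
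$z\to1/z$, both $\theta_\lambda\Phi^0(z)$ and $\theta_\lambda^{-1}\Phi^0(1/z)$
are solutions of $\cH_0y=Ey$. Their Casoratian is nonzero by \eqref{cas}. By
\eqref{cramer}, the operator $\alpha_0+\alpha_1\sigma$ sends them to nonzero
solutions of $\cH y=Ey$. It follows that
\begin{equation}
  \text{$(\cH-E)(\alpha_0+\alpha_1\sigma)$ is divisible on the right by
  $\cH_0-E$,}
  \label{divis}
\end{equation}
because the remainder, of the form $R_0+R_1\sigma$, annihilates two functions
with nonzero Casoratian.

This remainder is linear in $(\alpha_0,\alpha_1)$ and polynomial in $E$. So for
$\alpha_0,\alpha_1\in\mathcal{V}$, condition \eqref{divis} is a finite
homogeneous linear system over $\mathbb{K}[E]$. We have found a nonzero solution
over the field $F((\lambda))\supset\mathbb{K}(E)$. Therefore there is a nonzero
solution over $\mathbb{K}[E]$, which we write as $\sum_i\cL_iE^i$. Put
\[
  \cL=\sum_i\cL_i\,\cH_0^{\,i}.
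\]
The substitution $\sum x_iE^i\mapsto\sum x_i\cH_0^{\,i}$ on $\cD[E]$ has the
kernel $\cD[E](\cH_0-E)$. Applied to \eqref{divis}, it gives $\cH\cL=\cL\cH_0$.
Also $\cL\neq0$, since a nonzero first order operator is not a multiple of
$\cH_0-E$.

Returning to the original variable, we have obtained \eqref{inter} over
$\mathbb{K}\subset\mathbb{C}$. This proves (c) and completes the proof of the
Theorem.

\section{Summary and Comments}

For transcendental $q$, every balanced Hamiltonian with infinitely many solvable
levels is produced by the following steps.
\begin{enumerate}
\item[(1)] Choose a sinusoidal coordinate $w+w^{-1}$, $w=cz^k$.
\item[(2)] Write down the $L=2$ Hamiltonian \eqref{H0}.
\item[(3)] Apply finitely many Darboux transformations and a change of gauge.
\end{enumerate}
The shape invariance and the closure relation, proved for $L=2$ in \cite{os} as
sufficient conditions for exact solvability, are in this sense also necessary. The
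proof explains the form of the recipe. The reflection $w\to1/w$ is forced by a
fold. The denominator of $V$ and the degree four of its numerator reflect the
four orbits \eqref{four} fixed by this reflection. Our statements are algebraic,
and hermiticity imposes further restrictions on the parameters.

The assumption \eqref{bal} cannot simply be dropped. Take
$\cH=\sigma+\sigma^{-1}+gz/(1-z)$, with $g$ transcendental over $\mathbb{Q}(q)$,
and put $E=\kappa+\kappa^{-1}$ and $e_j=\kappa q^j+\kappa^{-1}q^{-j}-E$. The
coefficients of $Q=\sum a_jz^j$ obey $e_ja_j=(e_{j-1}-g)a_{j-1}$. The series
terminates when $e_n=g$, which can be solved for $\kappa$ for every $n\geq1$. But
$U(0)\neq U(\infty)$, and Darboux transformations preserve both values.

Several questions remain. We have not treated the linear, quadratic and
$q$-linear lattices, nor roots of unity. For algebraic $q$ we have not proved
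that $S$ is finite. The only obstacle is in Appendix \ref{app:field}, where the
Diophantine inequalities give exponential gaps rather than a contradiction.

\appendix

\section{The Valued Field}
\label{app:field}

Let $\mathbb{K}$ be a countable algebraically closed subfield of $\mathbb{C}$
containing $q$, and let $\Xi\subset\mathbb{K}^*$ be finite. Let $\Omega$ be the
set of products of an element of $\Xi$, a root of unity and a rational power of
$q$. We embed $\mathbb{K}$ in a complete algebraically closed valued field $F$
with $|q|<1$, in such a way that for all integers $d\geq1$
\begin{equation}
  d^{-C}\leq|d|\leq d,\qquad |\omega^d-1|\geq c\,d^{-C}
  \label{dio}
\end{equation}
whenever $\omega\in\Omega$ is not a root of unity. Here $c>0$ and $C\geq0$ may
depend on $\omega$, and $C=0$ for transcendental $q$. The second inequality is
trivial if $|\omega|\neq1$.

\medskip\noindent
\underline{case 1}: $q$ is transcendental.\\
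Let $F$ be the completed field of Puiseux series over $\mathbb{C}$. Choose a
transcendence basis of $\mathbb{K}$ containing $q$. Send $q$ to the variable and
the other members to themselves, and extend to $\mathbb{K}$. Then $|d|=1$. Let
$|\omega|=1$. If $|\omega^d-1|<1$ for some $d$, let $d_0$ be the least such
integer. All the others are multiples of $d_0$, and for them
$|\omega^d-1|=|\omega^{d_0}-1|\neq0$.

\medskip
For algebraic $q$, Kronecker's theorem and the product formula provide a place of
$\overline{\mathbb{Q}}$ with $|q|<1$.

\medskip\noindent
\underline{case 2}: the place lies over a prime $p$.\\
Take $F=\mathbb{C}_p$ and any extension of the embedding to $\mathbb{K}$. If
$|\omega^d-1|$ is small, it equals $|d\log\omega|\geq|\log\omega|/d$, and
$\log\omega\neq0$.

\medskip\noindent
\underline{case 3}: the place is archimedean.\\
Take $F=\mathbb{C}$. The extensions of the embedding to
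$\overline{\mathbb{Q}}(\Xi)$ are the generic points of a complex variety. Each
transcendental $\xi\in\Xi$ is a non-constant function on it, so the condition
$|\xi|\in|q|^{\mathbb{Q}}$ defines a set of measure zero. Choose a generic point
outside these sets, and extend to $\mathbb{K}$. Then every $\omega\in\Omega$ with
$|\omega|=1$ is algebraic. For such $\omega$, \eqref{dio} is Baker's bound for
linear forms in $\log\omega$ and $\log(-1)$ \cite[Theorem 3.1]{baker}.

\medskip
Now let $q_*$ be a root of $q$ and put $u_n=q_*^n$. Let $S$ be a set which is not
sparse. For all large $n<n'$ in $S$, an estimate
\begin{equation}
  (n'-n)^{-C}\leq\text{const}\cdot|q_*|^{n/2}
  \label{gap}
\end{equation}
cannot hold. For $C=0$ it is absurd. For $C>0$ it gives $n'\geq e^{c'n}$ with
$c'>0$, so that $S$ has $O(\log^*N)$ elements below $N$.

\paragraph{(A1)}
{\em No germ $h$, meromorphic at $0$, satisfies $h(u_n)=n$ for all large
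$n\in S$.}

Such a germ has neither a zero nor a pole at $0$, since $n^{-C}\leq|n|\leq n$.
Hence $|n'-n|=|h(u_{n'})-h(u_n)|\leq\text{const}\cdot|u_n|$. With \eqref{dio}
this gives \eqref{gap}.

\paragraph{(A2)}
{\em Let $x$ be holomorphic at $0$ with $x(0)\in\Omega$, and let $h$ be
meromorphic at $0$. If $x(u_n)^n=h(u_n)$ for all large $n\in S$, then $x$ is
constant.}

Write $x=x(0)e^{\varphi(u)}$ and $h=h_0u^ae^{\chi(u)}$, with
$\varphi(0)=\chi(0)=0$. Put $\omega=x(0)q_*^{-a}\in\Omega$. Then
\[
  \omega^n=h_0e^{\delta_n},\qquad
  \delta_n\eqdef\chi(u_n)-n\varphi(u_n)=O\bigl(|q_*|^{n/2}\bigr).
\]
So $|\omega^{n'-n}-1|=O(|q_*|^{n/2})$ for $n<n'$ in $S$. If $\omega$ is not a
root of unity, \eqref{dio} gives \eqref{gap}. If it is a root of unity, then
$\omega^n$ takes finitely many values, so $\delta_n=0$ for all large $n\in S$. If
moreover $\varphi\neq0$, the germ $\chi/\varphi$ contradicts (A1). Hence
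$\varphi=0$.

\section{Equivalent Continued Fractions}
\label{app:cf}

Here we prove \eqref{mirror}. All matrices are taken at $\ep=0$, and degrees
refer to $E$. We use Legendre's criterion \cite{schmidt}: if
$\alpha\in F((E^{-1}))$ and $P,R\in F[E]$ satisfy
$\deg(\alpha-P/R)<-2\deg R$, then $P/R$ is a convergent of $\alpha$.

Fix $j_0\ll0$ and let $(P_i,R_i)$ be the first column of $T^0_{j_0,i}$. Since
$T^0_{j_0,i+1}=T^0_{j_0,i}M_i$, the second column is $-W_{i-1}(P_{i-1},R_{i-1})$,
and
\[
  R_{i+1}=(E-U_i)R_i-W_{i-1}R_{i-1}.
\]
The determinant is a nonzero constant, so $P_i$ and $R_i$ are coprime, and two
consecutive $R_i$ do not both vanish. The degrees of the $R_i$ cannot decrease
for ever. Once $\deg R_i\geq\deg R_{i-1}$, they increase by one at each step.

Since $T^0_{j_0,i}$ sends $\hat m_i$ to $\hat s_{j_0}$, we have
\[
  \hat s_{j_0}-\frac{P_i}{R_i}
  =\frac{-\det T^0_{j_0,i}}{R_i\,(R_i\hat m_i-W_{i-1}R_{i-1})} .
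\]
For large $i$ this has degree $-2\deg R_i-1$. So $P_i/R_i$ is a convergent of
$\hat s_{j_0}$.

By \eqref{cf}, all partial quotients of $\hat s_{j_0}$ have degree one. Put
\[
  \bar M_l=\begin{pmatrix}E-U_l&-W_{l-1}\\1&0\end{pmatrix}.
\]
Up to constant factors, the columns of $\bar M_{j_0}\cdots\bar M_{j+1}$ are the
convergents whose denominators have the degrees $j_0-j-1$ and $j_0-j-2$. Choose
$j=j_0-1-\deg R_i$. Then $J=i+j$ is independent of $i$ for large $i$, and
\[
  T^0_{j_0,i}=\bar M_{j_0}\cdots\bar M_{j+1}\times
  (\text{a constant diagonal matrix}).
\]
Direct multiplication gives $\bar M_lT^0_{l-1,i}=W_{l-1}T^0_{l,i}$. Hence
$T^0_{j,i}$ is a constant diagonal matrix. It sends $\hat m_i=E+O(1)$ to
$\hat s_j=E+O(1)$, so it is a scalar. This is \eqref{mirror}.

\section{Factorisation of an Intertwiner}
\label{app:darboux}

We recall the standard argument; see \cite{ggm} for differential operators. Let
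$\cH$ and $\cH'$ be of the form \eqref{H}, with $\cH\cL=\cL\cH'$ and $\cL\neq0$.
The order of $\cL$ is the difference of its highest and lowest powers of
$\sigma$. Suppose that it is positive.

Right multiplication by $\cH'$ induces a $\mathbb{C}(z)$-linear map on the
nonzero finite dimensional space $\cD/\cD\cL$. This map commutes with $\sigma$,
so its characteristic polynomial has $\sigma$-invariant, that is constant,
coefficients. For a root $E$ of this polynomial,
$\cD\cL+\cD(\cH'-E)\neq\cD$. Hence $\cL$ and $\cH'-E$ have a common right factor
of order one or two.

If the order is two, then $\cL=\cL'(\cH'-E)$ and $\cH\cL'=\cL'\cH'$. If it is
one, write it as $\cA=\sigma-r$, with $\cL=\cL'\cA$ and $\cH'-E=\cA'\cA$. Then
$\cH\cL'=\cL'(\cA\cA'+E)$. In both cases $\cL'$ has smaller order.

After finitely many steps the intertwiner is $f(z)\sigma^j$. So $\cH$ is, up to
gauge, a finite Darboux transform of $\sigma^j\cH'\sigma^{-j}$. For
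$\cH'=\cH_0$, this conjugation only changes the constant $c$ in \eqref{H0}.

\begin{thebibliography}{99}

\bibitem{os} S.~Odake and R.~Sasaki, ``Unified theory of exactly and
quasi-exactly solvable `discrete' quantum mechanics: I.~Formalism,''
J. Math. Phys. {\bf 51} (2010) 083502.

\bibitem{sz} V.~Spiridonov and A.~Zhedanov, ``Discrete Darboux transformations,
the discrete-time Toda lattice, and the Askey-Wilson polynomials,''
Methods Appl. Anal. {\bf 2} (1995) 369--398.

\bibitem{osx1} S.~Odake and R.~Sasaki, ``Infinitely many shape invariant discrete
quantum mechanical systems and new exceptional orthogonal polynomials related to
the Wilson and Askey-Wilson polynomials,'' arXiv:0909.3668.

\bibitem{osx2} S.~Odake and R.~Sasaki, ``Exceptional Askey-Wilson type
polynomials through Darboux-Crum transformations,'' arXiv:1004.0544.

\bibitem{bochner} S.~Bochner, ``\"Uber Sturm-Liouvillesche Polynomsysteme,''
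Math. Z. {\bf 29} (1929) 730--736.

\bibitem{gh} F.\,A.~Gr\"unbaum and L.~Haine, ``The $q$-version of a theorem of
Bochner,'' J. Comput. Appl. Math. {\bf 68} (1996) 103--114.

\bibitem{ismail} M.\,E.\,H.~Ismail, ``A generalization of a theorem of Bochner,''
J. Comput. Appl. Math. {\bf 159} (2003) 319--324.

\bibitem{vz} L.~Vinet and A.~Zhedanov, ``Generalized Bochner theorem:
characterization of the Askey-Wilson polynomials,'' arXiv:0712.0069.

\bibitem{ggm} M.\,\'A.~Garc\'\i a-Ferrero, D.~G\'omez-Ullate and R.~Milson,
``A Bochner type characterization theorem for exceptional orthogonal
polynomials,'' J. Math. Anal. Appl. {\bf 472} (2019) 584--626.

\bibitem{duran} A.\,J.~Dur\'an, ``Exceptional Charlier and Hermite orthogonal
polynomials,'' arXiv:1309.1175.

\bibitem{amw} P.\,B.~Acosta-Hum\'anez, J.\,J.~Morales-Ruiz and J.-A.~Weil,
``Galoisian approach to integrability of Schr\"odinger equation,''
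arXiv:1008.3445.

\bibitem{combot} T.~Combot, ``Integrability of the one dimensional Schroedinger
equation,'' arXiv:1609.04348.

\bibitem{gutz} M.\,C.~Gutzwiller, ``The quantum mechanical Toda lattice, II,''
Ann. Phys. {\bf 133} (1981) 304--331.

\bibitem{pg} V.~Pasquier and M.~Gaudin, ``The periodic Toda chain and a matrix
generalization of the Bessel function recursion relations,''
J. Phys. A {\bf 25} (1992) 5243--5252.

\bibitem{sergeev} S.~Sergeev, ``Quantization scheme for modular $q$-difference
equations,'' arXiv:nlin/0402008.

\bibitem{schmidt} W.\,M.~Schmidt, ``On continued fractions and Diophantine
approximation in power series fields,'' Acta Arith. {\bf 95} (2000) 139--166.

\bibitem{app} S.\,A.~Abramov, P.~Paule and M.~Petkov\v{s}ek,
``$q$-Hypergeometric solutions of $q$-difference equations,''
Discrete Math. {\bf 180} (1998) 3--22.

\bibitem{fvdp} J.~Fresnel and M.~van der Put, {\it Rigid Analytic Geometry and
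its Applications\/}, Birkh\"auser (2004).

\bibitem{baker} A.~Baker, {\it Transcendental Number Theory\/},
Cambridge University Press (1975).

\end{thebibliography}

\end{document}
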